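\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\crochet}[1]{{\langle #1 \rangle}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\E}{\mathbb{E}}
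\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the Bertoin--Mallein theorem\\ on infinitely ramified point measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random point measure is \textit{infinitely ramified} when it can be realized, for each $n$, as generation $n$ of a branching random walk. Bertoin and Mallein proved that, under an exponential moment condition, these point measures are exactly the values at time $1$ of \textit{branching L\'evy processes}. We give a short and self-contained proof of their theorem. As for infinitely divisible laws, the L\'evy measure is obtained as a limit point of $n$ times the law of an $n$-th root. The compactness that this requires comes from an elementary inequality for the survival probability of a Galton--Watson process.
\end{abstract}

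\section{Introduction}

There are two classical ways to find the structure of an infinitely divisible law on $\R$. Following L\'evy and It\^o, one may embed it in a process in continuous time and then study the paths. Following Khintchin, one may instead multiply its $n$-th convolution root by $n$ and extract a convergent subsequence; see \cite[Chapter XVII]{Feller}. Bertoin and Mallein \cite{BM} carried out the first programme for branching random walks. We show here that the second one also works, and that it is much shorter.

We start with some notation, mostly that of \cite{BM}. Let $\calP$ be the set of non-increasing sequences $\x=(x_j: j\in\N)$ in $[-\infty,\infty)$ that tend to $-\infty$. Such a sequence is regarded as the point measure $\sum_j\delta_{x_j}$ on $\R$, the terms equal to $-\infty$ being ignored; for instance $\delta_0=(0,-\infty,-\infty,\ldots)$. We write $\#\x$ for its number of atoms, $\tau_y\x$ for its translate by $y$, and
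\[
\crochet{\x,f}=\sum_{j:\,x_j>-\infty}f(x_j),\qquad \ex_z(x)=\e^{zx},\qquad h(x)=x\ind{|x|<1}.
\]
At $x=-\infty$, we agree that $\e^{zx}=h(x)=0$ (even for $z=0$) and $1\wedge x^2=1$.

A \emph{branching random walk} with reproduction law $Q$, a probability measure on $\calP$, starts from one individual at $0$. At each step, every individual is replaced by its children, whose positions relative to their parent form an independent sample from $Q$. A random element $\calZ$ of $\calP$ is \emph{infinitely ramified} if, for each $n\in\N$, its law is that of generation $n$ for some reproduction law $Q_n$.

Next, fix $\theta\geq0$ and set
\[
w(\x)\coloneqq\sum_{j\geq2}\e^{\theta x_j},\qquad
V(\x)\coloneqq(1\wedge x_1^2)+\e^{\theta x_1}\ind{x_1>1}+w(\x).
\]
A \emph{characteristic triple} $(\sigma^2,a,\Lambda)$ consists of $\sigma^2\geq0$, $a\in\R$, and a measure $\Lambda$ on $\calP$ such that
\begin{equation}\label{eq:levy}
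\Lambda(\{\delta_0\})=0\quad\text{and}\quad\int_{\calP}V(\x)\,\Lambda(\dd\x)<\infty.
\end{equation}
These are conditions (1.2)--(1.4) of \cite{BM}. In the associated \emph{branching L\'evy process}, individuals move independently with Gaussian coefficient $\sigma^2$ and drift $a$. At rate $\Lambda(\dd\x)$, an individual located at $y$ jumps to $y+x_1$ and has children at $y+x_2,y+x_3,\ldots$ The precise definition is given in Section~\ref{sec:blp}.

The result to be proved is Theorem 1.1 of \cite{BM}.

\begin{theorem}[Bertoin and Mallein]\label{thm:main}
Let $\theta\geq0$.
\begin{enumerate}
\item[(i)] If $\calZ$ is infinitely ramified and
\begin{equation}\label{eq:moment}
0<\E(\crochet{\calZ,\ex_\theta})<\infty,
\end{equation}
then $\calZ$ has the law of $Z_1$ for some branching L\'evy process $(Z_t:t\geq0)$ whose triple satisfies \eqref{eq:levy}.
\item[(ii)] If $(Z_t:t\geq0)$ is a branching L\'evy process whose triple satisfies \eqref{eq:levy}, then $Z_1$ is infinitely ramified and satisfies \eqref{eq:moment}. Moreover $\E(\crochet{Z_t,\ex_z})=\e^{t\kappa(z)}$ whenever $t\geq0$ and $\Re z=\theta$, with
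\[
\kappa(z)\coloneqq\frac{\sigma^2}{2}z^2+az+\int_{\calP}\big(\crochet{\x,\ex_z}-1-zh(x_1)\big)\Lambda(\dd\x).
\]
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. There, compatible roots of $\calZ$ are selected so as to build a process indexed by the dyadic rationals. This process is given a c\`adl\`ag extension, a strong branching property and a genealogy, and is finally identified by censoring its large negative jumps. We construct no such intermediate process. We prove instead that
\begin{equation}\label{eq:key}
\sup_{n\in\N}\ n\int_{\calP}V(\x)\,Q_n(\dd\x)<\infty,
\end{equation}
and take for $\Lambda$ a limit point of $nQ_n$. The heart of \eqref{eq:key} is that, under $Q_n$, having several children near the origin has probability $O(1/n)$. The reason is that a nearly critical population that branched more often would also die more often. It would then be extinct by generation $n$ with high probability, which \eqref{eq:moment} forbids.

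Several ingredients are borrowed. Censoring comes from Bertoin \cite{BeCF} and from \cite{BM}; we apply it directly to the branching random walks, whose genealogy is given. The use of the many-to-one formula \cite{KaP} to find the intensity of a root is also from \cite{BM}, and our proof of (ii) follows the outline given there. Bounding survival probabilities through the generating function is a classical method; see \cite[Section I.9]{AtN} and \cite{Agresti}. Limit theorems for other branching systems, in which the convergence of rescaled reproduction laws is a hypothesis, can be found in \cite{HM,Dadoun,BCR}. What we add is the a priori bound \eqref{eq:key}, and the observation that it suffices.

No result of these papers is used below. Besides standard facts on weak convergence, Laplace functionals and Poisson integrals (see \cite{Kall}), we need only two textbook properties of infinitely divisible laws, which are stated where they are applied. We do not revisit the path properties obtained along the way in \cite{BM}, nor the question, raised there, of whether $\calZ$ determines the triple.

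\paragraph*{Organisation of the paper.}
Section~\ref{sec:triple} proves \eqref{eq:key} and extracts a triple from the roots of $\calZ$. Section~\ref{sec:blp} constructs branching L\'evy processes and proves Theorem~\ref{thm:main}(ii). In Section~\ref{sec:cv}, we pass to the limit in the censored branching random walks and deduce Theorem~\ref{thm:main}(i).

\section{From infinitely ramified point measures to characteristic triples}
\label{sec:triple}

In this section, $\calZ$ is infinitely ramified, with $m\coloneqq\E(\crochet{\calZ,\ex_\theta})\in(0,\infty)$. For each $n$, we choose any branching random walk $(Z^n_k:k\geq0)$ such that $Z^n_n$ has the law of $\calZ$, and call $Q_n$ its reproduction law. Integrals with respect to $Q_n(\dd\x)$ and $\Lambda(\dd\x)$ are often written $Q_n(\cdot)$ and $\Lambda(\cdot)$.

For real $b\geq1$, let $\x^{(b)}$ be the restriction of $\x$ to $[-b,\infty)$. It lies in the space $\calP_0$ of finite point measures, where convergence means that the number of atoms is eventually that of the limit and that the ranked atoms converge. Set
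\[
A_b\coloneqq\{\x\in\calP:\#\x^{(b)}\neq1\}=\{x_1<-b\}\cup\{x_2\geq-b\}.
\]
Given a characteristic triple, we have $\Lambda(A_b)<\infty$, and we define for $0\leq\Re z\leq\theta$
\begin{equation}\label{eq:phi}
\phi_b(z)\coloneqq\frac{\sigma^2}{2}z^2+az+\int_{\calP}\big((\e^{zx_1}-1)\ind{\x\notin A_b}-zh(x_1)\big)\Lambda(\dd\x).
\end{equation}
Our goal is the following statement.

\begin{proposition}\label{prop:triple}
There are a characteristic triple $(\sigma^2,a,\Lambda)$ and a sequence of integers $n\to\infty$ along which, for every $b\geq1$ outside a countable set,
\begin{align}
n\int_{A_b}F(\x^{(b)})\,Q_n(\dd\x)&\longrightarrow\int_{A_b}F(\x^{(b)})\,\Lambda(\dd\x),\label{eq:cvbranch}\\
n\int_{\calP\setminus A_b}(\e^{irx_1}-1)\,Q_n(\dd\x)&\longrightarrow\phi_b(ir),\label{eq:cvmotion}
\end{align}
for all bounded continuous $F:\calP_0\to\R$ and all $r\in\R$.
\end{proposition}

\subsection{The intensity of a root}

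Conditioning on successive generations gives
\begin{equation}\label{eq:m21}
\E(\crochet{\calZ,\ex_z})=Q_n(\crochet{\x,\ex_z})^n,
\end{equation}
first for $z=\theta$, where all terms are non-negative, and then for $\Re z=\theta$ by Fubini's theorem. Hence
\[
\pi_n(f)\coloneqq m^{-1/n}Q_n(\crochet{\x,\ex_\theta f})
\]
defines a probability measure on $\R$, and the Fourier transforms satisfy $\widehat\pi_n^{\,n}=\widehat\pi_1$. So $\pi_1$ is infinitely divisible. The Fourier transform of such a law can be written $\e^{\Psi}$, with $\Psi$ continuous and $\Psi(0)=0$ \cite[Lemmas 7.5 and 7.6]{Sato}. By continuity, $\widehat\pi_n=\e^{\Psi/n}$.

\begin{lemma}\label{lem:intensity}
\begin{enumerate}
\item The quantity $\omega(b)\coloneqq\sup_n n\pi_n(\{|x|>b\})$ is finite for $b\geq1$, and tends to $0$ as $b\to\infty$.
\item If $f:\R\to\R$ is measurable, of class $\mathcal{C}^2$ near $0$, and $f/\ex_\theta$ is bounded, then
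\[
Q_n(\crochet{\x,f})=f(0)+O(1/n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Re\Psi\leq0$, we have $n|1-\widehat\pi_n(r)|\leq|\Psi(r)|$. Averaging the real part over $r\in[0,s]$, and taking the imaginary part at $r=1$, we get
\[
n\int\Big(1-\frac{\sin sx}{sx}\Big)\pi_n(\dd x)\leq\sup_{[0,s]}|\Psi|,
\qquad n\Big|\int\sin x\,\pi_n(\dd x)\Big|\leq|\Psi(1)|.
\]
The choice $s=2/b$ gives $\omega(b)\leq2\sup_{[0,2/b]}|\Psi|$, whence the first claim. The choice $s=1$ gives $\pi_n(1\wedge x^2)=O(1/n)$. Now $g=f/\ex_\theta$ satisfies
\[
|g(x)-g(0)-g'(0)\sin x|\leq C(1\wedge x^2)
\]
for some constant $C$, so $\pi_n(g)=f(0)+O(1/n)$. It remains to multiply by $m^{1/n}=1+O(1/n)$.
\end{proof}

\subsection{Censoring and the rate of branching}

Let $Z^{n,b}$ be obtained from $Z^n$ by deleting, with all its descendants, every individual whose displacement from its parent is less than $-b$. This is a branching random walk, whose reproduction law is that of $\x^{(b)}$ under $Q_n$. As in \eqref{eq:m21}, we have $\E(\crochet{Z^{n,b}_n,\ex_\theta})=m\,\pi_n([-b,\infty))^n$. Since $\pi_n([-b,\infty))\geq1-\omega(b)/n$,
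\begin{equation}\label{eq:censor}
\liminf_{n\to\infty}\E(\crochet{Z^{n,b}_n,\ex_\theta})\geq m\,\e^{-\omega(b)}.
\end{equation}

We now come to the main estimate. It cannot follow from intensities alone: having either no child or two children at $0$, with equal probabilities, gives the same intensity as having a single child at $0$.

\begin{lemma}\label{lem:rate}
We have $Q_n(w)=O(1/n)$.
\end{lemma}

\begin{proof}
Let $N=\#\x^{(1)}$. By Lemma~\ref{lem:intensity} with $f=\mathbf{1}_{[-1,\infty)}$, we have $Q_n(N)=1+O(1/n)$. For fixed $n$, the process $(\#Z^{n,1}_k:k\geq0)$ is a Galton--Watson process with offspring variable $N$. Let $s_k=s_{n,k}$ be its probability of being non-zero at generation $k$. For $0\leq s\leq1$,
\[
1-(1-s)^N=s\sum_{0\leq j<N}(1-s)^j\leq sN-s^2(N-1)^+,
\]
because $(1-s)^j\leq1-s$ for $j\geq1$. As $s_{k+1}=Q_n(1-(1-s_k)^N)$, this yields
\[
s_k^2\,Q_n\big((N-1)^+\big)\leq s_k-s_{k+1}+|Q_n(N)-1|.
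\]
Summing over $0\leq k<n$ and using $s_k\geq s_n$, we obtain
\begin{equation}\label{eq:gw}
n\,s_{n,n}^2\,Q_n\big((N-1)^+\big)\leq1+n|Q_n(N)-1|=O(1).
\end{equation}

On the other hand, $W=\crochet{Z^n_n,\ex_\theta}$ is integrable, dominates $\crochet{Z^{n,1}_n,\ex_\theta}$, and has a law that does not depend on $n$. Choose $M$ such that $\E(W\ind{W>M})<m\,\e^{-\omega(1)}$. Comparing the bound
\[
\E(\crochet{Z^{n,1}_n,\ex_\theta})\leq Ms_{n,n}+\E(W\ind{W>M})
\]
with \eqref{eq:censor}, we see that $\liminf_n s_{n,n}>0$. So $Q_n((N-1)^+)=O(1/n)$ by \eqref{eq:gw}. Finally,
\[
w(\x)\leq\e^\theta(N-1)^++\crochet{\x,\ex_\theta\mathbf{1}_{\R\setminus[-1,1]}},
\]
and the last term has mean $O(1/n)$ by Lemma~\ref{lem:intensity}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:triple}}

Let $f$ be as in Lemma~\ref{lem:intensity}, and set $f(-\infty)=0$. Then $|\crochet{\x,f}-f(x_1)|$ is at most a constant times $w(\x)$, so the two lemmas give $Q_n(f(x_1))=f(0)+O(1/n)$. We apply this to $\chi+1$, $\chi^2-1$ and $\ex_\theta\mathbf{1}_{(1,\infty)}$, where $\chi(x)\coloneqq(-1)\vee(x\wedge1)$. As $\chi(x)^2=1\wedge x^2$, we get
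\begin{equation}\label{eq:bounds}
Q_n(\chi(x_1))=O(1/n)\quad\text{and}\quad Q_n(V)=O(1/n).
\end{equation}
In particular \eqref{eq:key} holds.

\medskip\noindent\emph{The triple.}
Let $K\supset\calP$ be the compact metrizable space of non-increasing sequences in $[-\infty,\infty]$, with coordinatewise convergence. The sets
\[
U_\epsilon\coloneqq\{|x_1|<\epsilon,\ x_2<-1/\epsilon\},\qquad0<\epsilon<1,
\]
form a base of neighbourhoods of $\delta_0$, and $V\geq\epsilon^2\wedge\e^{-\theta/\epsilon}$ on $\calP\setminus U_\epsilon$. By \eqref{eq:bounds}, the measures $nQ_n$ are thus uniformly bounded on each compact subset of $K\setminus\{\delta_0\}$. We restrict $n$ to a subsequence along which $nQ_n$ converges vaguely on $K\setminus\{\delta_0\}$ to a Radon measure $\Lambda$, and
\[
nQ_n(\chi(x_1))\to\alpha_1\in\R,\qquad nQ_n(\chi(x_1)^2)\to\alpha_2\in\R_+.
\]
We set $\Lambda(\{\delta_0\})=0$. For every lower semicontinuous $H\geq0$, we have $\Lambda(H)\leq\liminf nQ_n(H)$. This applies to $V$, extended to $K$ by setting $\e^{\theta x}=0$ also at $x=+\infty$, as well as to $\chi(x_1)^2$ and $\ind{x_1>b}$. Therefore
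\[
\Lambda(V)<\infty,\qquad\Lambda(\chi(x_1)^2)\leq\alpha_2,\qquad\Lambda(\{x_1>b\})\leq(1\vee m)\,\omega(b).
\]
The last bound shows that $x_1<\infty$ for $\Lambda$-almost every $\x$, and then $w(\x)<\infty$ forces $x_j\to-\infty$. So $\Lambda$ is carried by $\calP$ and satisfies \eqref{eq:levy}. We complete the triple with
\[
\sigma^2\coloneqq\alpha_2-\Lambda(\chi(x_1)^2)\geq0,\qquad a\coloneqq\alpha_1-\Lambda\big(\chi(x_1)-h(x_1)\big).
\]

\medskip\noindent\emph{The limits.}
We claim that
\begin{equation}\label{eq:H}
nQ_n(H)\longrightarrow\Lambda(H)
\end{equation}
whenever $H:\calP\to\C$ is bounded, measurable, $\Lambda$-a.e.\ continuous, and satisfies $|H(\x)|\leq C|x_1|^3$ near $\delta_0$. Indeed, let $c_\epsilon:K\to[0,1]$ be continuous, equal to $0$ near $\delta_0$ and to $1$ outside $U_\epsilon$. The finite measures $c_\epsilon\,nQ_n$ converge weakly to $c_\epsilon\Lambda$ on $K$, hence also on the subspace $\calP$, which carries all of them. So \eqref{eq:H} holds for $c_\epsilon H$. Since $|H-c_\epsilon H|\leq C\epsilon V$ for small $\epsilon$, the claim follows from \eqref{eq:bounds} and $\Lambda(V)<\infty$.

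As $\Lambda$ is sigma-finite, all but countably many $b\geq1$ are such that $\Lambda$-almost no $\x$ has an atom at $-b$. For these $b$, the map $\x\mapsto\x^{(b)}\in\calP_0$ and the indicator of $A_b$ are $\Lambda$-a.e.\ continuous. Moreover $A_b$ is disjoint from a neighbourhood of $\delta_0$. So \eqref{eq:cvbranch} is a special case of \eqref{eq:H}. We may also apply \eqref{eq:H} to
\[
H(\x)=(\e^{irx_1}-1)\ind{\x\notin A_b}-ir\chi(x_1)+\frac{r^2}{2}\chi(x_1)^2.
\]
The left-hand side of \eqref{eq:cvmotion} thus tends to $\Lambda(H)+ir\alpha_1-r^2\alpha_2/2$, which equals $\phi_b(ir)$ by the choice of $\sigma^2$ and $a$. \qed

\section{Branching L\'evy processes}
\label{sec:blp}

In this section, $(\sigma^2,a,\Lambda)$ is an arbitrary characteristic triple. We construct the associated process, describe its censored versions, and prove Theorem~\ref{thm:main}(ii).

\subsection{Construction and reduction to finite birth intensity}

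We use the Poissonian construction described in \cite[Section 1]{BM} and \cite[Section 2]{BM2}. Let $B$ be a Brownian motion and $\calN$ an independent Poisson point process on $\R_+\times\calP$ with intensity $\dd t\,\Lambda(\dd\x)$. Writing $\widetilde\calN$ for the compensated measure, set
\[
\eta_t\coloneqq\sigma B_t+at+\int_{[0,t]\times\{|x_1|<1\}}x_1\,\widetilde\calN(\dd s,\dd\x)+\int_{[0,t]\times\{|x_1|\geq1\}}x_1\,\calN(\dd s,\dd\x).
\]
This is a L\'evy process, sent to $-\infty$ at the first atom with $x_1=-\infty$.

\begin{definition}\label{def:blp}
Start with one individual born at $0$ at time $0$, and give every individual an independent copy of $(B,\calN)$. An individual born at $y$ is located at $y+\eta_s$ at age $s$. For each atom $(s,\x)$ of its point process, it has at age $s$ a child at each of the points $y+\eta_{s-}+x_j$, $j\geq2$. Individuals at $-\infty$ are discarded. The point measures $Z_t$ of the positions at time $t\geq0$ form the \emph{branching L\'evy process} with triple $(\sigma^2,a,\Lambda)$.
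\end{definition}

For $b\geq1$, let $Z^{(b)}$ be the process obtained from the same random data when each atom $(s,\x)$ is replaced by $(s,\x^{(b)})$. This sends some individuals to $-\infty$ and does not move the others. An individual present in $Z_t$ is kept exactly when all the jumps of its ancestral path up to time $t$, including the displacements at birth, are at least $-b$. This path is made of finitely many real c\`adl\`ag pieces, so its jumps are bounded. Hence
\begin{equation}\label{eq:increase}
Z^{(b)}_t\uparrow Z_t\qquad\text{as }b\uparrow\infty.
\end{equation}

\begin{lemma}\label{lem:finite}
The process $Z^{(b)}$ records the positions in the following system of independent particles. A particle lives for an exponential time $T$ with parameter $\beta\coloneqq\Lambda(A_b)$, with $T=\infty$ if $\beta=0$. It moves as a L\'evy process $\zeta$ such that
\[
\E(\e^{z\zeta(t)})=\e^{t\phi_b(z)},\qquad0\leq\Re z\leq\theta.
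\]
At its death, it is replaced by particles whose relative positions $\Delta$ have the law of $\x^{(b)}$ under $\beta^{-1}\mathbf{1}_{A_b}\Lambda$. The variables $T$, $\zeta$ and $\Delta$ are independent.
\end{lemma}

\begin{proof}
The atoms of $\calN$ with $\x\in A_b$ arrive at the finite rate $\beta$. They have i.i.d.\ marks and are independent of $B$ and of the other atoms. After censoring, the other atoms cause neither births nor deaths. Let $\zeta$ be defined like $\eta$, but without the jumps due to the atoms in $A_b$, the compensator being left unchanged. It is a real L\'evy process, with characteristic exponent $r\mapsto\phi_b(ir)$. Its L\'evy measure integrates $\ex_\theta$ on $\{|x|>1\}$, and under this condition the L\'evy--Khintchin formula extends to $0\leq\Re z\leq\theta$ \cite[Theorem 25.17]{Sato}.

Now cut the life of each individual at its atoms in $A_b$, and call each piece a particle. At such an atom $(s,\x)$, the current particle is replaced by the next piece and by the newborn children, whose relative positions together form $\x^{(b)}$. By the strong Markov property of $(B,\calN)$, the next piece evolves like a newborn.
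\end{proof}

\begin{remark}
The system in Lemma~\ref{lem:finite} is what \cite[Section 4.2]{BM} calls a branching L\'evy process with \emph{finite birth intensity}. In \cite[Section 5.2]{BM}, the general process is defined as the increasing limit of these same systems, for $b\in\N$, nested by censoring. By \eqref{eq:increase}, that definition agrees with Definition~\ref{def:blp}. (When $\theta=0$, the lemma and its proof also apply with $b=\infty$.)
\end{remark}

\begin{lemma}\label{lem:cumulant}
In the system of Lemma~\ref{lem:finite}, only finitely many particles are born by time $t$, a.s. Moreover $\E(\crochet{Z^{(b)}_t,\ex_z})=\e^{t\kappa_b(z)}$ for $\Re z=\theta$, where
\[
\kappa_b(z)\coloneqq\frac{\sigma^2}{2}z^2+az+\int_{\calP}\big(\crochet{\x^{(b)},\ex_z}-1-zh(x_1)\big)\Lambda(\dd\x).
\]
\end{lemma}

\begin{proof}
Set $\gamma(z)\coloneqq\int_{A_b}\crochet{\x^{(b)},\ex_z}\Lambda(\dd\x)$. This integral converges absolutely for $\Re z=\theta$ and for $z=0$, since $\crochet{\x,\ex_\theta}\leq\e^\theta+V(\x)$ and $\#\x^{(b)}\leq\e^{\theta b}\crochet{\x,\ex_\theta}$.

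Among the particles that have exactly $k$ strict ancestors, let $\nu_k(t)$ be the mean number born by time $t$, and $\mu_k(t)$ their mean contribution to $\crochet{Z^{(b)}_t,\ex_z}$. We have $\nu_0(t)=1$ and $\mu_0(t)=\e^{t(\phi_b(z)-\beta)}$. Conditioning on the first particle gives
\[
\nu_{k+1}(t)=\gamma(0)\int_0^t\e^{-\beta s}\nu_k(t-s)\,\dd s,\qquad
\mu_{k+1}(t)=\gamma(z)\int_0^t\mu_0(s)\mu_k(t-s)\,\dd s.
\]
By induction, $\nu_k(t)\leq(t\gamma(0))^k/k!$ and $\mu_k(t)=\mu_0(t)(t\gamma(z))^k/k!$. Both claims follow by summing over $k$, because $\kappa_b=\phi_b-\beta+\gamma$. Here the case $z=\theta$, in which all terms are non-negative, justifies the use of Fubini's theorem for $\Re z=\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}

For $\Re z=\theta$, we have $|\crochet{\x,\ex_z}-\crochet{\x^{(b)},\ex_z}|\leq\ind{x_1<-1}+w(\x)\leq V(\x)$, so $\kappa_b(z)\to\kappa(z)$ as $b\to\infty$ by dominated convergence. Lemma~\ref{lem:cumulant} and \eqref{eq:increase} now give $\E(\crochet{Z_t,\ex_z})=\e^{t\kappa(z)}$, by monotone convergence for $z=\theta$ and then by dominated convergence for $\Re z=\theta$. In particular $Z_t\in\calP$ a.s., and $Z_1$ satisfies \eqref{eq:moment}.

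For measurable $f:\R\to[0,\infty]$, set $L_tf(y)\coloneqq-\ln\E(\e^{-\crochet{\tau_yZ_t,f}})$, and define $L^{(b)}_t$ likewise from $Z^{(b)}$. In Lemma~\ref{lem:finite}, lifetimes are memoryless and motions have independent and stationary increments. So the particles alive at time $t$ start independent translated copies of $Z^{(b)}$, and $L^{(b)}_{t+s}=L^{(b)}_tL^{(b)}_s$. By \eqref{eq:increase} and monotone convergence, $f_b\uparrow f$ implies $L^{(b)}_tf_b\uparrow L_tf$. Taking $f_b=L^{(b)}_sg$, we get $L_{t+s}g=L_tL_sg$ for all $g$, and hence $L_1=(L_{1/n})^n$. Thus $Z_1$ has the same Laplace functional as generation $n$ of the branching random walk that reproduces like $Z_{1/n}$. \qed

\section{Convergence of the censored branching random walks}
\label{sec:cv}

We return to the setting of Section~\ref{sec:triple} in order to prove Theorem~\ref{thm:main}(i). We fix the triple and the subsequence given by Proposition~\ref{prop:triple}, and let $Z$ be the branching L\'evy process with this triple. We also fix a continuous function $f:\R\to\R_+$ with compact support.

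\begin{proposition}\label{prop:cv}
If $b\geq1$ is such that \eqref{eq:cvbranch} and \eqref{eq:cvmotion} hold, then along the subsequence,
\[
\E\big(\e^{-\crochet{Z^{n,b}_n,f}}\big)\longrightarrow\E\big(\e^{-\crochet{Z^{(b)}_1,f}}\big).
\]
\end{proposition}

\begin{proof}
We describe $Z^{n,b}$ in the manner of Lemma~\ref{lem:finite}, by regarding an only child as the same particle as its parent. A particle then occupies $G^n\geq1$ consecutive generations, where $G^n$ is geometric with success probability $p_n\coloneqq Q_n(A_b)$. It makes $G^n-1$ steps of a random walk $S^n$, whose step law is that of $x_1$ under $Q_n(\cdot\mid\calP\setminus A_b)$. It is then replaced by particles whose relative positions $\Delta^n$ have the law of $\x^{(b)}$ under $Q_n(\cdot\mid A_b)$. The variables $G^n$, $S^n$ and $\Delta^n$ are independent.

By \eqref{eq:cvbranch}, $np_n\to\beta$. By \eqref{eq:cvmotion}, it follows that $\E(\e^{irS^n(1)})=1+(\phi_b(ir)+o(1))/n$, and therefore
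\begin{equation}\label{eq:walk}
S^n(k_n)\to\zeta(t)\ \text{ in law, whenever }k_n/n\to t\in\R_+.
\end{equation}
If $\beta=0$, then $Z^{(b)}_1=\delta_{\zeta(1)}$, while $Z^{n,b}_n=\delta_{S^n(n)}$ with probability at least $(1-p_n)^n\to1$, and we are done.

Suppose that $\beta>0$. Then \eqref{eq:cvbranch} shows that $(G^n/n,\Delta^n)$ converges in law to $(T,\Delta)$. Label particles as usual by finite words $u$ of positive integers, $uj$ being the $j$-th child of $u$, and write $v\preceq u$ when $v$ is a prefix of $u$. Attach to each word independent copies of the above variables. By Skorohod's representation theorem, we may assume that $(G^n_u/n,\Delta^n_u)\to(T_u,\Delta_u)$ a.s.\ for every $u$. We condition on all these variables, and take the motions $S^n_u$ and $\zeta_u$ independent of them.

Let $g^n_u$ and $t_u$ be the sums of $G^n_v$ and of $T_v$ over the strict prefixes $v$ of $u$. They are the generation and the time at which $u$ is born, and $g^n_u/n\to t_u$. Almost surely, the set $\mathcal{T}$ of particles of $Z^{(b)}$ born by time $1$ is finite (Lemma~\ref{lem:cumulant}), and none of them dies at time $1$ exactly. So for large $n$, every $u\in\mathcal{T}$ satisfies
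\[
\#\Delta^n_u=\#\Delta_u\qquad\text{and}\qquad\big(g^n_u+G^n_u\leq n\iff t_u+T_u\leq1\big).
\]
By induction from the root, the particles of $Z^{n,b}$ alive at generation $n$ then have the same labels as the particles of $Z^{(b)}$ alive at time $1$. The position in $Z^{n,b}_n$ of such a particle $u$ is
\[
\sum_{v\preceq u}S^n_v(k^n_v)+\sum_{vj\preceq u}\Delta^n_v(j),\qquad\text{where }k^n_v\coloneqq(G^n_v-1)\wedge(n-g^n_v),
\]
and its position in $Z^{(b)}_1$ is
\[
\sum_{v\preceq u}\zeta_v(\ell_v)+\sum_{vj\preceq u}\Delta_v(j),\qquad\text{where }\ell_v\coloneqq T_v\wedge(1-t_v).
\]
Since $k^n_v/n\to\ell_v$ and the motions are independent, \eqref{eq:walk} shows that these finitely many positions converge jointly in law. Hence the conditional expectations of $\e^{-\crochet{Z^{n,b}_n,f}}$ converge a.s.\ to that of $\e^{-\crochet{Z^{(b)}_1,f}}$, and dominated convergence ends the proof.
\end{proof}

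It only remains to remove the censoring.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Choose $C$ such that $f\leq C\ex_\theta$. Since $Z^{n,b}_n\leq Z^n_n$, and $Z^n_n$ has the law of $\calZ$,
\[
\Big|\E\big(\e^{-\crochet{Z^{n,b}_n,f}}\big)-\E\big(\e^{-\crochet{\calZ,f}}\big)\Big|\leq C\Big(m-\E(\crochet{Z^{n,b}_n,\ex_\theta})\Big).
\]
By Proposition~\ref{prop:cv} and \eqref{eq:censor}, it follows that for every $b\geq1$ outside a countable set,
\[
\Big|\E\big(\e^{-\crochet{Z^{(b)}_1,f}}\big)-\E\big(\e^{-\crochet{\calZ,f}}\big)\Big|\leq Cm\big(1-\e^{-\omega(b)}\big).
\]
Let $b\to\infty$. The right-hand side tends to $0$ by Lemma~\ref{lem:intensity}, and \eqref{eq:increase} gives $\E(\e^{-\crochet{Z_1,f}})=\E(\e^{-\crochet{\calZ,f}})$. As $f\geq0$ is an arbitrary continuous function with compact support, $Z_1$ and $\calZ$ have the same law.
\end{proof}

\end{document}
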